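\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact and near-deterministic entanglement distribution by an optomechanical quantum repeater with thermal mirrors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the quantum repeater of Ghasemi and Tavassoly, in which entanglement is swapped along a chain of three-level atoms by optomechanical cavities. Their scheme starts from the mechanical ground state, generally yields partial entanglement, and succeeds with probability at most $1/8$ for eight atoms. We construct a protocol in which every accepted outcome leaves the end atoms in an exact Bell state. This holds for the full Hamiltonian, for any coupling strength, any state of the undamped mirrors and any chain length. The failure probability is bounded explicitly and falls as the inverse square of the detuning. No auxiliary atom and no phonon measurement are used. With one more stable atomic level, the output remains exact under unobserved photon loss and spontaneous emission. The failure probability per node is then at most $3\pi/(2\sqrt C)\approx4.71/\sqrt C$ plus an explicit $1/C$ term, where $C$ is the cooperativity. The heralded gate of Borregaard \textit{et al.}, which uses an auxiliary atom and fixed mirrors, has $6/\sqrt C$. Finally, we prove that at nonzero temperature no finite protocol of our type is both exact and deterministic.
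\end{abstract}

\section{Introduction}

Photon loss prevents the direct transmission of entanglement over large distances. A quantum repeater avoids this obstacle by preparing short entangled links and joining them through entanglement swapping \cite{Briegel,Zukowski}. A swap can go wrong in two ways. It may announce a failure, which lowers the rate, or it may deliver an imperfect state without warning. Errors of the second kind accumulate along the chain.

Ghasemi and Tavassoly \cite{GT} proposed to perform all the swaps in optomechanical cavities (OMCs); related arrangements appear in \cite{GT2}. Two neighbouring V-type atoms interact in an OMC and are then measured in a product basis. Their analysis uses an effective Hamiltonian, assumes mirrors in the ground state and neglects dissipation. The resulting entanglement depends on the interaction times and is in general not maximal. We show below that the total success probability of their eight-atom scheme cannot exceed $1/8$.

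Other swapping methods improve on this in different respects. The dispersive exchange interaction in a cavity with fixed mirrors \cite{ZhengGuo} gives a deterministic swap \cite{Gonta}, but losses and corrections to the effective Hamiltonian then become undetected errors. Double heralding \cite{BarrettKok} rejects photon loss, but succeeds with probability at most $1/2$. A recent ancilla-assisted optical swap has an ideal success probability of $5/8$ \cite{Boosted}. Auxiliary atomic levels can also certify a gate against pulse-amplitude errors \cite{Campbell}.

Two works are closest to ours. Van Enk, Cirac and Zoller \cite{vanEnk} obtained error-free heralded operations in a lossy cavity by detecting leaked population and symmetrizing the remaining errors over repeated pulses. Their joint measurement uses a third atom. Their two-atom gate requires four differently ordered products of environment operators to coincide, as they do for a zero-temperature optical reservoir. Borregaard \textit{et al.} \cite{Borregaard,Borregaard2} used an auxiliary atom to herald a gate for entanglement swapping. Its conditional error vanishes in the limit of weak driving, and its failure probability is about $6/\sqrt C$ at cooperativity $C\gg1$. The coefficient can be lowered to about $3.4$ if an error of order $1/C$ is accepted.

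These results do not cover a movable mirror. The mirror remembers earlier pulses, and the operators that the pulses apply to it need not commute. Our approach is to arrange the pulses so that any two interfering atomic amplitudes apply \emph{the same operators in the same order} to the mirror. The mirror then factors out, although its dynamics is never solved. We borrow the use of heralded excitation transfer and of symmetrization from \cite{vanEnk}. We also space the pulses by whole mechanical periods, a known method for removing recoil errors from time-bin entanglement \cite{Saha,Kikura,Apolin}. The new elements are the order-matched sequences, which resolve all four Bell states with two atoms, the non-asymptotic bounds on their success probability, and the proof that some failure probability is unavoidable.

Section~\ref{sec:protocol} presents the model and two protocols and derives their output states. Section~\ref{sec:results} gives the success probabilities and compares them with earlier work, and Section~\ref{sec:summary} concludes. The longer proofs are in three appendices.

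\section{Quantum repeater protocol}\label{sec:protocol}

Consider $2L+2$ atoms. We write $e,f,g$ for the levels called $\widetilde1,\widetilde2,\widetilde3$ in \cite{GT}. Two levels of each atom carry a qubit $\ket0,\ket1$, and
\begin{equation}
\ket{\Phi^\pm}=\frac{\ket{00}\pm\ket{11}}{\sqrt2},\qquad
\ket{\Psi^\pm}=\frac{\ket{01}\pm\ket{10}}{\sqrt2}.
\end{equation}
The links $(1,2),(3,4),\dots$ are prepared in $\ket{\Psi^+}$. Each of the $L$ pairs $(2,3),(4,5),\dots$ shares an OMC and forms a node, whose atoms we call $A$ and $B$. The case treated in \cite{GT} is $L=3$.

We use the full Hamiltonian of \cite{GT} with the coupling to the second optical mode set to zero. That mode is never populated in \cite{GT}, and removing its coupling makes $f$ a spectator level. The remaining mode $a$ couples to $g\leftrightarrow e$ with strength $\lambda$, and to a mirror $b$ of frequency $\omega_M$ with strength $G$. In the frame rotating with the atoms and the mirror ($\hbar=1$),
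\begin{equation}\label{H}
H(t)=\big[\delta-GX(t)\big]a^\dagger a+\lambda\big(aS^++a^\dagger S^-\big),\qquad
X(t)=be^{-i\omega_Mt}+b^\dagger e^{i\omega_Mt}.
\end{equation}
Here $S^-=(S^+)^\dagger=\ket g_A\bra e+\ket g_B\bra e$, and $\delta$ is the cavity frequency minus the atomic transition frequency. Reference \cite{GT} sets $\delta=-\omega_M$, whereas we leave $\delta$ free. We make no approximation to (\ref{H}).

As in \cite{GT}, the mirror is undamped. Its initial state is arbitrary and is written as a vector $\psi$, which includes a purifying system if the state is mixed. As in \cite{vanEnk}, operations on a single atom are ideal, and we take them to be instantaneous. We need single-atom unitaries and tests that ask whether an atom is in a given state, leaving the orthogonal subspace undisturbed.

\paragraph{One round of interaction.}
A \emph{round} starts with an empty cavity. The coupling $\lambda$ is switched on for a time $\tau$ and then off. All rounds have the same duration and start at integer multiples of $2\pi/\omega_M$, so they have the same propagator. Between rounds, $H$ vanishes on states with an empty cavity.

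The Hamiltonian conserves the excitation number, that is, the number of photons plus the number of atoms in $e$. It also conserves the population of $f$ in each atom and is symmetric under $A\leftrightarrow B$. Hence the part of a round that ends with an empty cavity acts as
\begin{equation}\label{rule}
\begin{aligned}
\ket{ef}&\to\ket{ef}K_1,&\qquad \ket{fe}&\to\ket{fe}K_1,\\
\ket{ee}&\to\ket{ee}K_2,& \ket{eg}&\to\ket{eg}R+\ket{ge}T,
\end{aligned}
\end{equation}
and as the identity on states with no atom in $e$. The coefficients $K_1,K_2,R,T$ are operators on the mirror, and $T$ describes the transfer of the excitation from $A$ to $B$. In this section we use no property of these operators.

\paragraph{Protocol I: three-level atoms.}
Let $\ket*$ denote the initially empty third state of each atom. Before each round, single-atom pulses place the states $0,1,*$ in the levels $e,g,f$ as listed in Table~\ref{tab}. After each round we check that the cavity is empty, as is done in \cite{GT}, and declare failure otherwise. The mirror is never measured.

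\begin{table}[ht]
\centering
\begin{tabular}{c|cc|cccc}
\hline
Round & $A$: $(e,g,f)$ & $B$: $(e,g,f)$ & $\ket{00}$ & $\ket{01}$ & $\ket{10}$ & $\ket{11}$\\
\hline
1 & $(0,*,1)$ & $(1,*,0)$ & $ef$ & $ee$ & $ff$ & $fe$\\
2 & $(0,*,1)$ & $(*,0,1)$ & $eg$ & $ef$ & $fg$ & $ff$\\
3 & $(1,*,0)$ & $(0,1,*)$ & $fe$ & $fg$ & $ee$ & $eg$\\
4 & $(0,*,1)$ & $(0,1,*)$ & $ee$ & $eg$ & $fe$ & $fg$\\
5 & $(1,0,*)$ & $(*,0,1)$ & $gg$ & $gf$ & $eg$ & $ef$\\
\hline
\end{tabular}
\caption{Protocol I. The second and third columns list the states placed in the levels $e,g,f$. The last four columns give the levels then occupied by each two-qubit basis state.}
\label{tab}
\end{table}

Applying (\ref{rule}) to rounds 1--3 gives
\begin{equation}\label{three}
\begin{aligned}
\ket{00}&\to\ket{{*}{*}}\,TK_1+\ket{00}\,K_1RK_1,&\qquad \ket{01}&\to\ket{01}\,K_1K_2,\\
\ket{11}&\to\ket{{*}0}\,TK_1+\ket{11}\,RK_1,& \ket{10}&\to\ket{10}\,K_2 .
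\end{aligned}
\end{equation}
The state $\ket{{*}{*}}$ is created in round 2. It occupies the levels $gf$ in round 3 and is therefore unaffected by that round.

We now test whether $A$ is in $\ket*$. If it is, we measure $B$ in the basis $(\ket*+\mu\ket0)/\sqrt2$, $\mu=\pm1$, and stop. By (\ref{three}), the Kraus operator of this outcome is
\begin{equation}\label{evenI}
\bra{\Phi^\mu}\otimes TK_1 .
\end{equation}

If $A$ is not in $\ket*$, we perform round 4 and declare failure if $A$ is then found in $\ket0$. This removes the input $\ket{00}$ and the untransferred part of $\ket{01}$, and leaves
\begin{equation}
\ket{01}\to\ket{{*}0}\,TK_1K_2,\qquad
\ket{10}\to\ket{10}\,K_1K_2,\qquad
\ket{11}\to\ket{11}\,RK_1 .
\end{equation}
In round 5 the state $\ket{{*}0}$ occupies the levels $fg$ and is unaffected, so that
\begin{equation}
\begin{aligned}
\ket{01}&\to\ket{{*}0}\,TK_1K_2,\qquad \ket{11}\to\ket{11}\,K_1RK_1,\\
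\ket{10}&\to\ket{0{*}}\,TK_1K_2+\ket{10}\,RK_1K_2 .
\end{aligned}
\end{equation}
We declare failure if $A$ is in $\ket1$. Otherwise we measure each atom in the basis $(\ket*\pm\ket0)/\sqrt2$, with results $\mu$ for $A$ and $\mu'$ for $B$. The Kraus operator is
\begin{equation}\label{oddI}
\frac{\mu'}{\sqrt2}\,\bra{\Psi^{\mu\mu'}}\otimes TK_1K_2 .
\end{equation}
Round 1 transfers no excitation. Its purpose is to give the input $\ket{01}$, in advance, the factor $K_2$ that $\ket{10}$ acquires in round 3, while treating $\ket{00}$ and $\ket{11}$ alike.

\paragraph{Protocol II: unobserved losses.}
We next add cavity decay and spontaneous emission, with Lindblad operators
\begin{equation}\label{lind}
\sqrt\kappa\,a,\qquad\sqrt\gamma\,\ket g_A\bra e,\qquad\sqrt\gamma\,\ket g_B\bra e .
\end{equation}
Each atom is given a fourth level $s$. Both $f$ and $s$ are stable and uncoupled from the cavity. No photon is detected. Between rounds the atoms are stored in $g,f,s$ while the cavity field decays. We treat this emptying as complete; a wait $t_w$ leaves a photon with probability at most $e^{-\kappa t_w}$. Equation (\ref{rule}) now describes the trajectory that has no quantum jump and ends the round with an empty cavity.

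Let $p\in\{0,1\}$ and $\bar p=1-p$. The \emph{check of parity $p$} has three steps.
\begin{enumerate}
\item Place the states $0,1$ of $A$ in $e,f$ and the states $p,\bar p$ of $B$ in $g,f$. Perform a round. Then exchange $g\leftrightarrow s$ in $A$ and $e\leftrightarrow s$ in $B$.
\item Leaving $s$ untouched, place the states $1,0$ of $A$ in $e,f$ and the states $\bar p,p$ of $B$ in $g,f$. Perform a round.
\item Test $A$ for the two states $(\ket s+\mu\ket g)/\sqrt2$ and $B$ for the two states $(\ket s+\mu'\ket e)/\sqrt2$. An atom found in one of its two states is called \emph{flagged}.
\end{enumerate}

Each basis input has $A$ excited in exactly one of the two rounds and has no excitation in the other. At the end of that round there are three possibilities. If the excitation is still on $A$, neither atom is flagged. If it is on $B$, both are flagged. If it is in the cavity or has been lost through (\ref{lind}), only $A$ is flagged, and we declare failure.

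The first two outcomes therefore receive contributions only from (\ref{rule}). Their Kraus operators are
\begin{align}
\text{both flagged:}&\qquad \tfrac12\big(\bra{0p}+\mu\mu'\bra{1\bar p}\big)\otimes T,\label{both}\\
\text{neither flagged:}&\qquad \Pi_p\otimes R+\Pi_{\bar p}\otimes K_1,\label{neither}
\end{align}
where $\Pi_p=\ket{0p}\bra{0p}+\ket{1\bar p}\bra{1\bar p}$.

Protocol II runs the check with $p=0$ and, if neither atom is flagged, the check with $p=1$. It accepts only when both atoms are flagged. It takes at most four rounds, and the accepted Kraus operators are
\begin{equation}\label{krausII}
\frac1{\sqrt2}\bra{\Phi^{\mu\mu'}}\otimes T,\qquad
\frac1{\sqrt2}\bra{\Psi^{\mu\mu'}}\otimes TK_1 .
\end{equation}

\paragraph{State of the end atoms.}
Each operator in (\ref{evenI}), (\ref{oddI}) and (\ref{krausII}) is a Bell bra times an operator on the mirror alone. By the swapping identity \cite{Zukowski}, applying $L$ Bell bras to the chain of Bell links gives $2^{-L}$ times a known Bell state of the end atoms, up to a phase. The mirror operators affect only the probabilities. Summing these over the accepted outcomes proves the following.

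\medskip\noindent\textbf{Result 1.} \textit{For all $\lambda,G,\omega_M,\delta,\tau$, all mirror states and all $L$, acceptance at every node leaves atoms $1$ and $2L+2$ in a known Bell state. The fidelity is $1$, and the linear entropy $E=1-\mathrm{Tr}\rho_1^2$ takes its maximal qubit value $1/2$. This holds for Protocol I when $\kappa=\gamma=0$, and for Protocol II in the presence of the losses (\ref{lind}). The success probabilities per node are}
\begin{equation}\label{P}
P_{\rm I}=\tfrac12\|TK_1\psi\|^2+\tfrac12\|TK_1K_2\psi\|^2,\qquad
P_{\rm II}=\tfrac12\|T\psi\|^2+\tfrac12\|TK_1\psi\|^2 .
\end{equation}
\textit{For independent mirrors, the success probability of the chain is the product over its nodes.}

\section{Results and discussion}\label{sec:results}

We first bound the scheme of \cite{GT}. Its links are $(\ket{eg}+\ket{ge})/\sqrt2$, and a node is accepted only if it is found in $\ket{eg}$ or $\ket{ge}$ with an empty cavity. Since the excitation number is conserved, every node must have started with exactly one excitation. The links contain $2^{L+1}$ equally likely configurations, and only the two alternating ones have this property. For all parameters and interaction times, the total success probability is therefore at most $2^{-L}$. For eight atoms this is $1/8$.

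To bound (\ref{P}) we need one property of the mirror state, namely the size $\nu$ of the cavity frequency fluctuations that it causes. We assume that $\nu$ is finite and define
\begin{equation}\label{Lambda}
\nu=|G|\sup_t\av{X(t)^4}^{1/4},\qquad
\Lambda=14\lambda+16\nu+\frac{6\nu(\nu+\omega_M)}{\lambda}.
\end{equation}
A thermal state with mean phonon number $\bar n$ has $\nu=3^{1/4}|G|\sqrt{2\bar n+1}$.

\medskip\noindent\textbf{Result 2.} \textit{Let $\kappa=\gamma=0$, $\delta\ne0$ and $\tau=\pi|\delta|/(2\lambda^2)$. Then}
\begin{equation}\label{boundI}
P_{\rm I}\ge1-\frac{\Lambda^2}{\delta^2}.
\end{equation}

The proof is in Appendix A. For any coupling, temperature and chain length, the choice $|\delta|\ge\Lambda\sqrt{L/\epsilon}$ thus distributes an exact Bell state with probability at least $1-\epsilon$. The price is an interaction time proportional to $|\delta|$.

As an example, take $G=\lambda$ and $\omega_M=\lambda/2$, one of the parameter sets of \cite{GT}. For $\bar n=0$, Eq.~(\ref{Lambda}) gives $\Lambda<50\lambda$. A detuning $\delta=500\lambda$ then guarantees a Bell state of atoms 1 and 8 with probability above $0.97$. For $\bar n=10$ one has $\Lambda<350\lambda$, and $\delta=3500\lambda$ gives the same guarantee. These detunings are sufficient, and we have not optimized the constants. At the detuning $\delta=-\omega_M$ of \cite{GT}, the bound is close to one when $\nu\ll\lambda\ll\omega_M$.

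With losses, a large detuning suppresses cavity decay but leaves more time for spontaneous emission. The balance is set by the cooperativity $C=\lambda^2/(\kappa\gamma)$, defined as in \cite{Borregaard}.

\medskip\noindent\textbf{Result 3.} \textit{Let $\kappa\ge\gamma>0$ and $\av b=0$, as in any thermal state. Choose $\delta=\kappa\sqrt C$ and $\tau=\pi\delta/(2\lambda^2)$. Then}
\begin{equation}\label{boundII}
1-P_{\rm II}\le\frac{3\pi}{2\sqrt C}+\frac{\Lambda^2}{\kappa^2C}.
\end{equation}
\textit{Alternatively, omit the second check. When neither atom is flagged, measure both in the basis $(\ket0\pm\ket1)/\sqrt2$, with results $\mu,\mu'$, and announce $\Psi^{\mu\mu'}$. This shortened protocol fails with probability $P_{\rm fail}$, and accepts with a wrong Bell state with probability $P_{\rm err}$, where}
\begin{equation}\label{short}
P_{\rm fail}\le\frac{\pi}{\sqrt C}+\frac{\Lambda^2}{\kappa^2C},\qquad
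P_{\rm err}\le\frac1{2C}\Big(\frac\pi4+\frac\Lambda\kappa\Big)^2 .
\end{equation}

The proof is in Appendix B. The leading terms do not depend on $G$, $\omega_M$ or the temperature. Table~\ref{comp} compares them with \cite{Borregaard} in the limit $\gamma\to0$ with $\lambda,\kappa,G,\omega_M$ and the mirror state fixed. Both coefficients are lower, although our cavity has a moving thermal mirror and no auxiliary atom. At finite $C$, the whole right-hand side of (\ref{boundII}) is below $6/\sqrt C$ whenever $C\ge(\Lambda/\kappa)^4$. The comparison concerns entanglement swapping only. The scheme of \cite{Borregaard} also provides a unitary gate, and it needs no fast pulses on the optical transition.

\begin{table}[ht]
\centering
\begin{tabular}{l|ccc}
\hline
Scheme & Atoms & Conditional error & Failure (leading order)\\
\hline
Ref.~\cite{Borregaard} & 3 & $\to0$ for weak driving & $\approx6/\sqrt C$\\
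Protocol II & 2 & $0$ & $\le4.72/\sqrt C$\\
Ref.~\cite{Borregaard}, retuned & 3 & $O(1/C)$ & $\approx3.4/\sqrt C$\\
Protocol II, shortened & 2 & $O(1/C)$ & $\le3.15/\sqrt C$\\
\hline
\end{tabular}
\caption{Heralded entanglement swapping at one node with photon loss and spontaneous emission.}
\label{comp}
\end{table}

It remains to ask whether a better sequence could remove the failures altogether, at least without losses. By a \emph{finite protocol} we mean any finite decision tree of single-atom operations, single-atom measurements and rounds. The rounds may now have different couplings, detunings, durations and starting times, and each is followed by counting and removing the cavity photons. Any finite number of spectator levels is allowed. The mirror is not measured or controlled directly. Protocol I is of this kind.

\medskip\noindent\textbf{Result 4.} \textit{Let $G\ne0$ and $\kappa=\gamma=0$, and let the mirror be thermal with $\bar n>0$. No finite protocol converts two Bell links into a Bell state of the outer atoms with probability one.}

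\medskip
The proof is in Appendix C. Within this class, the supremum of the success probability at unit fidelity is therefore $1$. Protocol I approaches it, and no protocol attains it.

Result 1 does not require calibration of $\lambda$, $G$ or $\delta$, and it holds for any pulse shape that is the same in all rounds. For Protocol II it also holds when the two atoms have unequal couplings, since only $A$ is ever excited at the start of a round. It does require an undamped mirror of known period and ideal single-atom operations. Protocol II further requires that $e$ does not decay to $f$ or $s$. Mechanical damping, atomic dephasing and drifts between rounds are not covered, and we do not claim that the coefficient $3\pi/2$ is optimal.

\section{Summary and conclusions}\label{sec:summary}

We have shown that an optomechanical repeater can distribute exact Bell states without cooling or measuring its mirrors. The pulses are ordered so that interfering amplitudes act identically on each mirror. In the lossless three-level model of \cite{GT}, this replaces partial entanglement with probability at most $2^{-L}$ by maximal entanglement with probability at least $1-L\Lambda^2/\delta^2$. With a fourth level, photon loss and spontaneous emission also become announced failures, with a probability per node of at most $3\pi/(2\sqrt C)$ to leading order. At nonzero temperature the failure probability of the lossless swap can be made arbitrarily small, but not zero.

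\section*{Appendix A: Bounding the evolution in one round and deriving (\ref{boundI})}

We treat the lossless and lossy cases together. Put $d=\delta-i(\kappa-\gamma)/2$ with $\kappa\ge\gamma\ge0$, and let $H_d$ be (\ref{H}) with $\delta$ replaced by $d$. At excitation number $N$, the no-jump Hamiltonian is $H_d-i\gamma N/2$. Since $\mathrm{Im}\,d\le0$, the propagator of $H_d$ is a contraction. Define
\begin{equation}
x=\frac{\lambda}{|\delta|},\qquad y=\frac{\nu}{|\delta|},\qquad
z=\frac{\nu(\nu+\omega_M)}{\lambda|\delta|},\qquad
\eta=\frac{\Lambda}{|\delta|}=14x+16y+6z .
\end{equation}
Results 2 and 3 are trivial if $\eta\ge1$, so we may assume $x,y\le1/10$.

Let $\ket\pm=(\ket{eg}\pm\ket{ge})/\sqrt2$. With an empty cavity, $H_d$ annihilates $\ket-$. Starting from $u=\ket{ef}$, $\ket+$ or $\ket{ee}$ with an empty cavity, the state $\xi$ stays on a ladder with one atomic state for each photon number $n$. Its mirror components $\xi_n$ obey
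\begin{equation}\label{ladder}
\begin{aligned}
i\dot\xi_0&=h_1\xi_1,\\
i\dot\xi_1&=d(1-Y)\xi_1+h_1\xi_0+h_2\xi_2,\\
i\dot\xi_2&=2d(1-Y)\xi_2+h_2\xi_1,
\end{aligned}
\end{equation}
with $\xi(0)=(\psi,0,0)$ and $Y=GX(t)/d$. For the three choices of $u$, the couplings $(h_1,h_2)$ are $(\lambda,0)$, $(\sqrt2\lambda,0)$ and $(\sqrt2\lambda,2\lambda)$, respectively.

We compare $\xi$ with the trial state suggested by adiabatic elimination,
\begin{equation}\label{trial}
\phi_0=\zeta\psi,\qquad
\phi_1=-\frac{h_1}{d}(1+Y)\zeta\psi,\qquad
\phi_2=\frac{h_1h_2}{2d^2}\zeta\psi,\qquad
\zeta(t)=e^{ih_1^2t/d}.
\end{equation}
Substitution in (\ref{ladder}) gives the residual $r=i\dot\phi-H_d\phi$ exactly:
\begin{equation}\label{res}
\begin{aligned}
r_0&=\frac{h_1^2}{d}\,Y\zeta\psi,\\
r_1&=\Big[\frac{h_1(h_1^2-h_2^2/2)}{d^2}+\frac{h_1^3}{d^2}Y-\frac{ih_1}{d}\dot Y-h_1Y^2\Big]\zeta\psi,\\
r_2&=\Big[\frac{2h_1h_2}{d}Y-\frac{h_1^3h_2}{2d^3}\Big]\zeta\psi .
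\end{aligned}
\end{equation}
We have $|\zeta|\le1$, $|d|\ge|\delta|$ and $\dot X(t)=\omega_MX(t+\pi/(2\omega_M))$. It follows that $\|Y\psi\|\le y$, $\|Y^2\psi\|\le y^2$ and $\|\dot Y\psi\|\le\omega_My$. For $\tau=\pi|\delta|/(2\lambda^2)$ we obtain $\|\phi_1\|+\|\phi_2\|\le\beta$ and $\int_0^\tau\|r\|\,dt\le\sigma$, where
\begin{equation}
\begin{array}{c|c|c}
u&\beta&2\sigma/\pi\\ \hline
\ket{ef}&x(1+y)&y+x(1+y)+z\\
\ket+&\sqrt2\,x(1+y)&2y+2\sqrt2\,x(1+y)+\sqrt2\,z\\
\ket{ee}&\sqrt2\,x(1+y+x)&(2+4\sqrt2)y+2\sqrt2\,x(x+y)+\sqrt2\,z
\end{array}
\end{equation}
Duhamel's formula and contractivity give $\|\xi(t)-\phi(t)\|\le\beta+\sigma$. Hence
\begin{equation}\label{eps}
\|\xi(t)-\zeta(t)\,u\otimes\psi\|\le\varepsilon:=2\beta+\sigma,\qquad0\le t\le\tau .
\end{equation}
Denote the three values of $\varepsilon$ by $\varepsilon_1,\varepsilon_+,\varepsilon_2$, and set $\varepsilon_T=\varepsilon_+/\sqrt2$. For $x,y\le1/10$,
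\begin{equation}\label{numbers}
\begin{aligned}
\varepsilon_1&\le4x+1.6y+1.6z,\\
\varepsilon_T&\le5.7x+2.3y+1.6z,\\
\varepsilon_2&\le4.3x+12.1y+2.3z .
\end{aligned}
\end{equation}
In particular, $\varepsilon_1+\varepsilon_T+\varepsilon_2\le\eta$.

Now take $\kappa=\gamma=0$. For $u=\ket+$ we have $\zeta(\tau)=-1$. A round therefore maps $\ket{eg}\otimes\psi=(\ket++\ket-)\otimes\psi/\sqrt2$ to within $\varepsilon_T$ of $-\ket{ge}\otimes\psi$.

For each $Z\in\{K_1,K_2,T\}$, a round with the corresponding atomic input defines an isometry $V_Z$. It maps the mirror to the mirror together with a separate copy of the atoms and cavity. There is a unit vector $v_Z$ of that copy such that $Z=\bra{v_Z}V_Z$. By the estimates above, $V_Z\psi$ lies within $\varepsilon_1$, $\varepsilon_2$ or $\varepsilon_T$, respectively, of a phase times $v_Z\otimes\psi$.

By the triangle inequality, $V_TV_{K_1}V_{K_2}\psi$ lies within $\eta$ of a phase times $v_T\otimes v_{K_1}\otimes v_{K_2}\otimes\psi$. Its component orthogonal to $v_T\otimes v_{K_1}\otimes v_{K_2}$ has squared norm $1-\|TK_1K_2\psi\|^2$, which is thus at most $\eta^2$. The same argument gives $1-\|TK_1\psi\|^2\le\eta^2$. Inserting both in (\ref{P}) proves (\ref{boundI}).

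\section*{Appendix B: Calculating the bounds (\ref{boundII}) and (\ref{short})}

Only the two ladders with $h_2=0$ are needed. For either of them, define the mirror operator $K_u$ by $\xi_0(\tau)=K_u\psi$. Then
\begin{equation}
K_1=e^{-\gamma\tau/2}K_{ef},\qquad
T=\tfrac12e^{-\gamma\tau/2}(K_+-1),\qquad
R=\tfrac12e^{-\gamma\tau/2}(K_++1).
\end{equation}
We first show that the error in $\av{K_u}=\bra\psi K_u\ket\psi$ is of second order. Introduce the backward trial state
\begin{equation}
\chi_0(t)=\zeta(\tau-t)^*\,\psi,\qquad\chi_1(t)=-\frac{h_1}{d^*}(1+Y^\dagger)\chi_0(t).
\end{equation}
Its residual $\tilde r=i\dot\chi-H_d^\dagger\chi$ is given by (\ref{res}) with $d\to d^*$ and $\zeta(t)\to\zeta(\tau-t)^*$. It therefore obeys the same bounds $\beta$ and $\sigma$. Duhamel's formula for the adjoint propagator gives $\|(K_u-\zeta(\tau))^\dagger\psi\|\le\varepsilon$.

Integrating $\frac{d}{dt}\langle\chi|\xi\rangle=i\langle\tilde r|\xi\rangle$ from $0$ to $\tau$ yields
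\begin{equation}\label{pair}
\av{K_u}-\zeta(\tau)=-\langle\chi_1(\tau)|\xi_1(\tau)\rangle+i\int_0^\tau\langle\tilde r|\xi\rangle\,dt .
\end{equation}
By (\ref{eps}), $\xi$ equals $\zeta\,u\otimes\psi$ plus a vector of norm at most $\varepsilon$. The first part does not contribute to the right-hand side, because $\langle\tilde r_0|\psi\rangle$ is proportional to $\av{X(t)}=0$. Therefore $|\av{K_u}-\zeta(\tau)|\le(\beta+\sigma)\varepsilon\le\varepsilon^2$.

Define the numbers
\begin{equation}
k=e^{-\gamma\tau/2}e^{i\lambda^2\tau/d},\qquad
\theta=\tfrac12e^{-\gamma\tau/2}\big(e^{2i\lambda^2\tau/d}-1\big),
\end{equation}
both of modulus at most one. We have shown that
\begin{equation}
\begin{aligned}
\|(K_1-k)\psi\|&\le\varepsilon_1,&\qquad|\av{K_1}-k|&\le\varepsilon_1^2,\\
\|(T-\theta)^\dagger\psi\|&\le\varepsilon_T,&|\av T-\theta|&\le\varepsilon_T^2 .
\end{aligned}
\end{equation}
The identity $TK_1-\theta k=\theta(K_1-k)+k(T-\theta)+(T-\theta)(K_1-k)$ then gives $|\av{TK_1}-\theta k|\le(\varepsilon_1+\varepsilon_T)^2$.

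For any operator $Z$ and any number $c$ with $|c|\le1$,
\begin{equation}\label{lower}
\|Z\psi\|^2\ge|\av Z|^2\ge|c|^2-2|\av Z-c| .
\end{equation}
From (\ref{numbers}), $\varepsilon_1\le0.29\eta$ and $\varepsilon_T\le0.41\eta$. Consequently
\begin{equation}\label{PIIlow}
P_{\rm II}\ge\tfrac12\big(|\theta|^2+|\theta k|^2\big)-\varepsilon_T^2-(\varepsilon_1+\varepsilon_T)^2
\ge\tfrac12\big(|\theta|^2+|\theta k|^2\big)-\eta^2 .
\end{equation}

It remains to bound $k$ and $\theta$. Put $q=(\kappa-\gamma)/(2\delta)$. Then $e^{2i\lambda^2\tau/d}=-e^{-w}$ with $w=\pi q/(1-iq)$. Since $\mathrm{Re}\,w\ge0$, we have $|1-e^{-w}|\le|w|\le\pi q$. Thus
\begin{equation}
|k|^2=e^{-\gamma\tau-\mathrm{Re}\,w}\ge1-\ell,\qquad
|\theta|^2=e^{-\gamma\tau}\Big|1-\frac{1-e^{-w}}2\Big|^2\ge1-\ell,
\end{equation}
where $\ell=\gamma\tau+\pi q$, and so $|\theta k|^2\ge1-2\ell$. For $\delta=\kappa\sqrt C$ we have $\gamma\tau=\pi/(2\sqrt C)$, $\pi q\le\pi/(2\sqrt C)$ and $\eta=\Lambda/(\kappa\sqrt C)$. Hence $\ell\le\pi/\sqrt C$, and (\ref{PIIlow}) gives (\ref{boundII}).

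For the shortened protocol, (\ref{both}) and (\ref{neither}) give
\begin{equation}
1-P_{\rm fail}=\tfrac12\big(\|T\psi\|^2+\|K_1\psi\|^2+\|R\psi\|^2\big),\qquad
P_{\rm err}=\tfrac12\|R\psi\|^2 .
\end{equation}
By (\ref{lower}), $P_{\rm fail}\le\ell+\varepsilon_T^2+\varepsilon_1^2\le\ell+\eta^2$. By (\ref{eps}), $\|R\psi\|\le(|w|+\varepsilon_+)/2\le\pi/(4\sqrt C)+\eta$. This proves (\ref{short}).

\section*{Appendix C: Proof that an exact swap cannot be deterministic}

Fix a finite protocol, including the final local corrections of the outer atoms. Its fidelity with the target Bell state, averaged over all outcomes, has the form $\mathrm{Tr}(F\rho_M)$. Here $\rho_M$ is the initial mirror state and $0\le F\le1$. A thermal state with $\bar n>0$ has full support, so unit fidelity for this state forces $F=1$. The protocol would then have unit fidelity for every coherent state $\ket\alpha$. We show that this fails for large real $\alpha$.

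Consider a round on the interval $[t_0,t_1]$. Displacing the mirror by $-\alpha$ turns $\ket\alpha$ into the vacuum and replaces $X(t)$ by $X(t)+2\alpha\cos\omega_Mt$. Let $U_0(t)$ be the propagator of $[\delta-GX(t)]a^\dagger a$. It is independent of $\alpha$ and acts trivially on an empty cavity. In the interaction picture with respect to all terms proportional to $a^\dagger a$, the Hamiltonian is
\begin{equation}
W_\alpha(t)=\lambda e^{i\varphi_\alpha(t)}U_0^\dagger(t)\,aS^+U_0(t)+\mathrm{h.c.},\qquad
\varphi_\alpha(t)=\frac{2G\alpha}{\omega_M}\big(\sin\omega_Mt-\sin\omega_Mt_0\big).
\end{equation}
At most two excitations are present, so $\|W_\alpha\|\le\sqrt6\,\lambda$.

For a fixed initial vector $v$, set $I_\alpha(t)=\int_{t_0}^tW_\alpha(t')v\,dt'$. The integrand is a sum of two continuous, $\alpha$-independent vectors multiplied by $e^{\pm i\varphi_\alpha}$. Remove arbitrarily small neighbourhoods of the finitely many zeros of $\cos\omega_Mt'$, and use $\sin\omega_Mt'$ as the integration variable on each remaining interval. Since $G\neq0$, the Riemann--Lebesgue lemma shows that $I_\alpha(t)\to0$ for every $t$ as $\alpha\to\infty$.

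The exact solution $v_\alpha(t)$ satisfies
\begin{equation}
\|v_\alpha(t)-v\|\le\|I_\alpha(t)\|+\sqrt6\,\lambda\int_{t_0}^t\|v_\alpha(t')-v\|\,dt' .
\end{equation}
The functions $I_\alpha$ are uniformly bounded, so Gr\"onwall's inequality and dominated convergence give $v_\alpha(t_1)\to v$. In this limit a round leaves the atoms unchanged, the cavity empty and the mirror in $\ket\alpha$. The convergence is uniform over the finite-dimensional space of atomic states.

The decision tree contains finitely many rounds, so its output converges to that of the same protocol with all rounds deleted. That protocol consists only of local operations and classical communication between the two independent links. It leaves the outer atoms in a separable state, whose fidelity with a Bell state is at most $1/2$. Hence $\limsup_{\alpha\to\infty}\bra\alpha F\ket\alpha\le1/2$, which contradicts $F=1$ and proves Result 4.

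\begin{thebibliography}{99}
\bibitem{Briegel} H.-J. Briegel, W. D\"ur, J. I. Cirac and P. Zoller, Phys. Rev. Lett. \textbf{81}, 5932 (1998).
\bibitem{Zukowski} M. \.Zukowski, A. Zeilinger, M. A. Horne and A. K. Ekert, Phys. Rev. Lett. \textbf{71}, 4287 (1993).
\bibitem{GT} M. Ghasemi and M. K. Tavassoly, \textit{Distributed entangled state production by using quantum repeater protocol}, arXiv:2105.13784.
\bibitem{GT2} M. Ghasemi and M. K. Tavassoly, arXiv:2105.13760 and arXiv:2105.13751.
\bibitem{ZhengGuo} S.-B. Zheng and G.-C. Guo, Phys. Rev. Lett. \textbf{85}, 2392 (2000).
\bibitem{Gonta} D. Gon\c{t}a and P. van Loock, \textit{Dynamical quantum repeater using cavity-QED and optical coherent states}, arXiv:1309.1668.
\bibitem{BarrettKok} S. D. Barrett and P. Kok, Phys. Rev. A \textbf{71}, 060310(R) (2005).
\bibitem{Boosted} M. J. Bayerbach, S. E. D'Aurelio and S. Barz, \textit{Boosted entanglement swapping}, arXiv:2611.05497.
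\bibitem{Campbell} W. C. Campbell, \textit{Certified quantum gates}, arXiv:2008.07493.
\bibitem{vanEnk} S. J. van Enk, J. I. Cirac and P. Zoller, \textit{Purifying two-bit quantum gates and joint measurements in cavity QED}, Phys. Rev. Lett. \textbf{79}, 5178 (1997), arXiv:quant-ph/9708032.
\bibitem{Borregaard} J. Borregaard, P. K\'om\'ar, E. M. Kessler, A. S. S{\o}rensen and M. D. Lukin, \textit{Heralded quantum gates with integrated error detection in optical cavities}, Phys. Rev. Lett. \textbf{114}, 110502 (2015), arXiv:1501.00956.
\bibitem{Borregaard2} J. Borregaard, P. K\'om\'ar, E. M. Kessler, M. D. Lukin and A. S. S{\o}rensen, \textit{Long-distance entanglement distribution using individual atoms in optical cavities}, arXiv:1504.03703.
\bibitem{Saha} S. Saha \textit{et al.}, \textit{High-fidelity remote entanglement of trapped atoms mediated by time-bin photons}, arXiv:2406.01761.
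\bibitem{Kikura} S. Kikura, R. Inoue, H. Yamasaki, A. Goban and S. Sunami, \textit{Taming recoil effect in cavity-assisted quantum interconnects}, arXiv:2502.14859.
\bibitem{Apolin} J. Apol\'in and D. P. Nadlinger, \textit{Recoil-induced errors and their correction in photon-mediated entanglement between atom qubits}, arXiv:2503.16837.
\end{thebibliography}

\end{document}
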